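\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\oo}{\mathcal O}
\newcommand{\kb}{\overline K}
\newcommand{\ec}{\prec_\exists}
\newcommand{\Res}{\operatorname{Res}}

\title[Elimination of the defect]{Elimination of the defect over henselian fields and inductive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, defectless field, division algebra, existentially closed, henselian field, inductive valuation, key polynomial, MacLane space}

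\begin{document}

\begin{abstract}
We prove that every henselian valued field $K$, of any rank and characteristic, is existentially closed in a henselian \emph{defectless} field $K'$ with the same residue field. Finite extensions and division algebras over $K$ keep their degree and residual degree over $K'$, and their defect is turned into ramification. In particular, every prime polynomial in $K[x]$ is a key polynomial for an inductive valuation on $K'[x]$, and every universal-existential property of henselian defectless fields holds in all henselian fields.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a henselian valued field $(K,v)$. The degree of a finite extension $L/K$ factors as
$$[L\colon K]=e(L)\,f(L)\,d(L),$$
where $e(L)$ is the ramification index, $f(L)$ the residual degree and $d(L)$ the \emph{defect}. The field $K$ is \emph{defectless} if $d(L)=1$ for all $L$. The defect is the basic obstruction in valuation theory in positive residue characteristic, both for local uniformization and for model theory; see the survey \cite{Ku}.

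It also marks the limit of MacLane's method of inductive valuations \cite{ML}. Vaqui\'e extended that method to all valued fields by introducing limit augmentations, and he showed that these account for the defect \cite{Vaq,Vaq2}. Moraes de Oliveira and Nart parameterized the Okutsu classes of defectless prime polynomials by a \emph{MacLane space} built from inductive valuations \cite{MN}. Later work includes the defect in the theory. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e describe all Okutsu classes by means of limit augmentations and frames containing infinite families \cite{AGNR}, and Nart and Novacoski compute the defect from chains of augmentations \cite{NN}.

The aim of this paper is to remove the defect by a base change that loses no information. We require $K$ to be \emph{existentially closed} in the new field: a finite system of polynomial equations and valuation inequalities over $K$ must not become solvable if it was not solvable before. Such a base change preserves irreducibility, Galois groups, anisotropy and the absence of rational points.

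The familiar base changes do not achieve this. A proper algebraic extension is never existentially closed. Elementary extensions preserve the defect, and so do Gauss and monomial extensions \cite{KN,KT}. The rank-one components of a saturated valued field are maximal, by a theorem of Anscombe and Kuhlmann \cite[Thm. 1.13]{AK}. This is the closest result we know, but it removes the defect only for a different valuation.

Our main result is that every henselian field $K$ is existentially closed in a henselian defectless field $K'$ (Theorem \ref{main}). The field $K'$ is the henselization of a purely transcendental extension of $K$, and it has the same residue field. For each finite extension $L/K$, the algebra $L'=L\otimes_KK'$ is a field, and
$$e(L')=e(L)\,d(L),\qquad f(L')=f(L),\qquad d(L')=1.$$
The same holds for division algebras. A single extension of degree $n$ requires fewer than $n/(p-1)$ indeterminates, where $p$ is the residue characteristic (Theorem \ref{finite}).

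The idea is the following. A defect is caused by an approximation problem with no best solution. Adjoining an exact solution would destroy the extension, so we adjoin a generic \emph{approximate} solution, one coordinate at a time. A degree count in a $\phi$-expansion shows that, after the last step, the error has a value which admits no further improvement.

It follows that every prime polynomial over $K$ is a key polynomial for an inductive valuation over $K'$, and that all Okutsu classes over $K$ embed in the MacLane space of $K'$ (Theorem \ref{MLspace}). Every residually transcendental valuation on $K[x]$ is the restriction of an inductive valuation (Corollary \ref{inductive}).

We also obtain a general way to drop the hypothesis ``defectless'' from a theorem. This is possible for all universal-existential statements (Theorem \ref{AE}), and for injectivity or surjectivity statements about functors commuting with filtered colimits (Theorem \ref{functors}). Moreover, every $\aleph_1$-saturated henselian field is a directed union of henselian defectless fields (Theorem \ref{union}). The classical examples of defect are unions of this kind, and up to elementary equivalence there are no others.

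These results reduce problems to the defectless case. They do not prove local uniformization, and they do not provide a factorization algorithm. The construction of $K'$ is not effective, and in general it must increase the rank.

\section{Existentially closed extensions and nests of balls}\label{secNests}

All valuations on fields are denoted by $v$, and all field extensions are extensions of valued fields. For a valued field $E$, we write $\g_E$, $\oo_E$, $k_E$, $E^h$ for its value group, valuation ring, residue field and henselization. We put $\Q\g_E=\g_E\otimes\Q$. For $a,b\in E^*$, the notation $a\sim b$ means $v(a-b)>v(a)$.

This section collects the tools of the construction. They are essentially known, and we include proofs in the form we need.

\subsection{Existentially closed extensions}

\begin{definition}
We say that $K$ is \emph{existentially closed} in an extension $E$, and we write $K\ec E$, if every finite system of conditions
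$$v(f(X))\ge v(g(X)),\qquad v(f(X))>v(g(X)),\qquad f,g\in K[X_1,\dots,X_r],$$
having a solution in $E^r$ has a solution in $K^r$.
\end{definition}

Equations and inequations are included, since $v(0)=\infty$. Equivalently, every universal statement with parameters in $K$ which holds in $K$ holds in $E$. The relation $\ec$ is transitive. If $K$ is existentially closed in all members of a chain, it is existentially closed in their union.

We use two standard facts from model theory \cite{Hod}. First, $K\ec E$ if and only if $E$ embeds over $K$ in an elementary extension of $K$. Second, if $K\ec E$ and $E$ is countable, then $E$ embeds over $K$ in every $\aleph_1$-saturated elementary extension of $K$.

\begin{lemma}\label{hens}
If $K$ is henselian and $K\ec E$, then $K\ec E^h$.
\end{lemma}

\begin{proof}
Embed $E$ over $K$ in an elementary extension of $K$. This extension is henselian, so the embedding extends to $E^h$.
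\end{proof}

\subsection{The extension attached to a nest}

Let $E$ be any valued field. A \emph{nest} in $E$ is a family $(a_i,\ga_i)_{i\in I}$ in $E\times\Q\g_E$, indexed by a nonempty totally ordered set, such that
$$\ga_i\le\ga_j,\qquad v(a_j-a_i)\ge\ga_i,\qquad\mbox{for all }\ i\le j.$$
A \emph{limit} of the nest, in an extension of $E$, is an element $b$ with $v(b-a_i)\ge\ga_i$ for all $i$. A nest in $E$ is also a nest in every extension of $E$.

Suppose that the nest has no limit in $E$. The balls
$$B_i=\{b\in E\mid v(b-a_i)\ge\ga_i\}$$
are nonempty and decreasing, so they all belong to some ultrafilter $\mathcal U$ on the set $E$. In the ultrapower $E^{\mathcal U}$, let $t$ be the class of the identity map $E\to E$. We say that $E(t)$ is a \emph{nest extension} of $E$. By \L o\'s' theorem,
\begin{equation}\label{nestEC}
t\mbox{ is a limit of the nest},\qquad E\ec E(t).
\end{equation}

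\begin{lemma}\label{nest}
The element $t$ is transcendental over $E$, and $k_{E(t)}=k_E$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $\g_{E(t)}=\g_E$.
\item[(b)] There is a monic $\phi\in E[x]$ such that $\sigma=v(\phi(t))\notin\Q\g_E$, while $v(f(t))\in\g_E$ for all nonzero $f\in E[x]$ with $\deg(f)<\deg(\phi)$.
\end{enumerate}
In case {\rm(b)} we have $\g_{E(t)}=\g_E\oplus\Z\sigma$, and
\begin{equation}\label{phiexp}
f=\sum\nolimits_{0\le s}f_s\phi^s,\ \ \deg(f_s)<\deg(\phi)\ \Longrightarrow\ v(f(t))=\min\nolimits_s\{v(f_s(t))+s\sigma\}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ to an algebraic closure $\overline E$. If $\beta\in\overline E$ is not a limit, then $v(a_i-\beta)<\ga_i$ for all large $i$. For such $i$,
\begin{equation}\label{far}
b-\beta\sim a_i-\beta,\qquad\forall\,b\in B_i.
\end{equation}
Thus, if no root of a nonzero $f\in E[x]$ is a limit, then $f(t)\sim f(a_i)\in E^*$ for large $i$. If $\overline E$ contains no limit at all, this proves the lemma, with case (a).

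Suppose that $\overline E$ contains some limit. For $b\in E$, choose $i$ with $b\notin B_i$. Then
$$\delta(b):=v(b-\beta)=v(b-a_i)$$
is independent of the limit $\beta\in\overline E$. Also, $\delta(b')\ge\ga_i>\delta(b)$ for all $b'\in B_i$. Hence, every level set of the function $\delta$ is disjoint from some ball $B_i$.

Let $f\in E[x]$ be nonzero, and suppose that $h>0$ of its roots, counted with multiplicity, are limits. By (\ref{far}), there is $\lambda\in\Q\g_E$ such that $v(f(b))=\lambda+h\delta(b)$ on some ball $B_i$. Therefore, $f(t)\ne0$ and $v(f(t))\notin\Q\g_E$. In particular, $t$ is transcendental.

Take a monic $\phi$ of minimal degree among the polynomials having a limit as a root. It satisfies (b). The nonzero terms $f_s(t)\phi(t)^s$ of a $\phi$-expansion have values in the pairwise different cosets $\g_E+s\sigma$, and this proves (\ref{phiexp}). It also shows that each element of $E(t)^*$ is $\sim c\,\phi(t)^s$, for some $c\in E^*$ and $s\in\Z$. The statements on $\g_{E(t)}$ and $k_{E(t)}$ follow.
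\end{proof}

\noindent{\bf Remark. }The two cases correspond to the pseudo-convergent sequences of transcendental and algebraic type of Ostrowski and Kaplansky \cite{Kap}. The existential closedness in case (a) is used by Kuhlmann in \cite{KuT}. The valuation of case (b) is studied in \cite{PS}, where it is related to the defect, and it appears in \cite{AGNR} as a minimal limit augmentation. Here we use it as a new \emph{base field}.

\subsection{Towers}

\begin{definition}
An extension $K'/K$ is a \emph{tower} if there is a well-ordered chain
$$K=K_0\subset K_1\subset\cdots\subset K_\lambda=K',$$
with unions at limit ordinals, in which each $K_{\alpha+1}$ is either a nest extension or the henselization of $K_\alpha$. The tower is \emph{henselian} if $K'$ is henselian.
\end{definition}

Clearly, a well-ordered concatenation of towers is a tower.

\begin{lemma}\label{tower}
Let $K$ be henselian, and let $K'/K$ be a tower.
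\begin{enumerate}
\item $K\ec K'$.
\item $k_{K'}=k_K$, and $\g_{K'}/\g_K$ is a free abelian group.
\item If $K'$ is henselian, then $K'=K(T)^h$, where $T$ is the algebraically independent set of the elements $t$ adjoined in the nest extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by transfinite induction from (\ref{nestEC}) and Lemma \ref{hens}. Henselizations are immediate, so (2) follows from Lemma \ref{nest}; the values $\sigma$ of the steps of type (b) give a basis of $\g_{K'}/\g_K$. For (3), the henselization of $K(T)$ inside $K'$ contains every $K_\alpha$, again by transfinite induction.
\end{proof}

\section{Ultrametric forms}\label{secForms}

From now on, $K$ is henselian. We measure the defect by linear algebra, in a setting which covers fields and division algebras at the same time.

\subsection{Orthogonal families}

\begin{definition}
An \emph{ultrametric form} over $K$ is a vector space $V=K^r$, together with a homogeneous polynomial $N\in K[X_1,\dots,X_r]$ of degree $n\ge1$, such that the function
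$$\nu\colon V\longrightarrow\Q\g_K\cup\{\infty\},\qquad \nu(u)=v(N(u))/n,$$
is finite on $V\setminus\{0\}$ and satisfies $\nu(u+u')\ge\min\{\nu(u),\nu(u')\}$.

Nonzero vectors $u_1,\dots,u_m\in V$ are \emph{orthogonal} if
$$\nu\left(\sum\nolimits_ja_ju_j\right)=\min\nolimits_j\{v(a_j)+\nu(u_j)\},\qquad\forall\,a_1,\dots,a_m\in K.$$
We denote by $\rho(V)$ the largest size of an orthogonal family. We say that $V$ is \emph{split} if $\rho(V)=\dim V$.
\end{definition}

Note that $\nu(au)=v(a)+\nu(u)$, and that $\nu(u+u')=\min\{\nu(u),\nu(u')\}$ whenever $\nu(u)\ne\nu(u')$. Orthogonal vectors are linearly independent, so $\rho(V)\le\dim V$.

For an extension $E/K$, we denote by $V_E$ the space $E^r$ with the same polynomial $N$. The conditions defining ultrametric forms and orthogonal families are universal statements. This gives the following result.

\begin{lemma}\label{persist}
If $K\ec E$, then $V_E$ is an ultrametric form, and every orthogonal family in $V$ is orthogonal in $V_E$.
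\end{lemma}

\begin{lemma}\label{add}
Let $u_1,\dots,u_m$ be orthogonal, with span $W$. Suppose that $u\in V\setminus W$ satisfies $\nu(u+w)\le\nu(u)$ for all $w\in W$. Then $u_1,\dots,u_m,u$ are orthogonal.

The hypothesis holds, in particular, if $\nu(u)\notin\nu(W)$.
\end{lemma}

\begin{proof}
By homogeneity, we need only check that $\nu(u+w)=\min\{\nu(u),\nu(w)\}$ for $w\in W$. This is automatic if $\nu(w)\ne\nu(u)$, and follows from the hypothesis if $\nu(w)=\nu(u)$.
\end{proof}

\subsection{The form attached to a finite extension}\label{subsecDiv}

Let $D$ be a division algebra of finite dimension $n$ over $K$. We do not assume that it is central, so $D$ may be any finite field extension. Since $K$ is henselian, $v$ extends uniquely to a valuation on $D$ \cite[Ch. 1]{TW}. Let $\g_D$ be its value group and $k_D$ its residue division algebra, and put
$$e(D)=(\g_D\colon\g_K),\qquad f(D)=[k_D\colon k_K],\qquad d(D)=n/e(D)f(D).$$

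Let $N(u)$ be the determinant of left multiplication by $u$ on $D$. In any basis, this is a homogeneous polynomial of degree $n$. Since $N(u)=N_{K(u)/K}(u)^{n/[K(u)\colon K]}$, we have $v(u)=v(N(u))/n$. Thus, $D$ is an ultrametric form with $\nu=v$.

\begin{lemma}\label{ef}
We have $\rho(D)=e(D)f(D)$. Hence, $D$ is split as an ultrametric form if and only if $d(D)=1$.
\end{lemma}

\begin{proof}
Divide a family of nonzero elements into groups, according to the class of their values in $\g_D/\g_K$. The family is orthogonal if and only if each group is orthogonal. After scaling by elements of $K^*$ and multiplying by a common element of $D^*$, a group consists of units. It is then orthogonal if and only if the residues are linearly independent over $k_K$.
\end{proof}

\begin{lemma}\label{samef}
Let $E/K$ be a henselian tower. Then $D_E=D\otimes_KE$ is a division algebra, and $f(D_E)=f(D)$.
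\end{lemma}

\begin{proof}
By Lemmas \ref{tower} and \ref{persist}, $N$ does not vanish on $D_E\setminus\{0\}$. Hence, $D_E$ is a division algebra. Since $k_E=k_K$, we have $f(D_E)\ge f(D)$.

Lift a $k_K$-basis of $k_{D_E}$ to units $u_1=1,u_2,\dots,u_r$. There are $c_{ijl}\in\oo_K$ such that
$$u_1=1,\qquad v(u_i)\ge0,\qquad v\left(u_iu_j-\sum\nolimits_lc_{ijl}u_l\right)>0,\qquad\forall\,i,j.$$
In terms of $N$, these are finitely many valuation conditions on the coordinates of the $u_i$, with coefficients in $K$. Thus, they have a solution in $D$. Its residues define a unital $k_K$-algebra homomorphism $k_{D_E}\to k_D$, which is injective because $k_{D_E}$ is a division algebra. Therefore, $f(D_E)\le f(D)$.
\end{proof}

\section{Elimination of the defect}\label{secMain}

\subsection{Enlarging an orthogonal family}

The next result is the central step of the paper.

\begin{proposition}\label{step}
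Let $V$ be an ultrametric form over $K$, with $m=\rho(V)<\dim V$. Then there is a henselian tower $K'/K$, of transcendence degree at most $m$, such that $\rho(V_{K'})>m$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_m$ be orthogonal, with span $W$, and take $\theta\in V\setminus W$. By Lemma \ref{add} and the maximality of $m$, the set
$$C=\{\nu(\theta-w)\mid w\in W\}\subset\Q\g_K$$
has no largest element. For each $\ga\in C$, choose $w_\ga=\sum_ja_{\ga,j}u_j\in W$ with $\nu(\theta-w_\ga)=\ga$. If $\ga<\ga'$, then $\nu(w_{\ga'}-w_\ga)=\ga$. By orthogonality, the families
$$\mathcal B_j=\left(a_{\ga,j},\ \ga-\nu(u_j)\right)_{\ga\in C},\qquad 1\le j\le m,$$
are nests in $K$.

Suppose that $K\ec E$. We say that $w=\sum_jb_ju_j\in W_E$ is a \emph{limit vector} if $\nu(\theta-w)\ge\ga$ for all $\ga\in C$. This amounts to $\nu(w-w_\ga)\ge\ga$ for all $\ga\in C$. Hence, Lemma \ref{persist} shows that
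\begin{equation}\label{limitvector}
w\mbox{ is a limit vector}\ \Longleftrightarrow\ b_j\mbox{ is a limit of }\mathcal B_j\mbox{ for all }j.
\end{equation}
There is no limit vector over $K$, because $C$ has no largest element.

Starting with $K$, we repeat the following operation. If some $\mathcal B_j$ has no limit in the current field, we pass to a nest extension attached to $\mathcal B_j$. The process stops after at least one and at most $m$ steps. Let $E\subset E(t)$ be the last step. By (\ref{limitvector}), there is a limit vector $w$ over $E(t)$, but there is none over $E$. Write
$$w=\sum\nolimits_j\frac{P_j(t)}{Q(t)}\,u_j,\qquad P_1,\dots,P_m,Q\in E[x],\quad Q\ne0.$$

Let $n$ be the degree of $N$. We claim that every limit vector $w$ over $E(t)$ satisfies
\begin{equation}\label{new}
v(N(\theta-w))\notin\g_E.
\end{equation}
Note that this value is finite, since $\theta\notin W_{E(t)}$. Suppose that it equals $v(c)$, with $c\in E^*$. As $E\ec E(t)$, some $w'\in W_E$ satisfies $v(N(\theta-w'))=v(c)$ too. Then $w'$ is a limit vector over $E$, a contradiction. This proves the claim.

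By (\ref{new}), the extension $E(t)/E$ falls in case (b) of Lemma \ref{nest}. Let $\phi$ and $\sigma$ be as in that lemma.

Next, let us show that $w$ may be chosen so that
\begin{equation}\label{small}
\deg(P_1),\dots,\deg(P_m),\ \deg(Q)<\deg(\phi).
\end{equation}
Consider the $\phi$-expansions $Q=\sum_sQ_s\phi^s$ and $P_j=\sum_sP_{j,s}\phi^s$. Fix the index $s$ for which $v(Q(t))=v(Q_s(t))+s\sigma$. For any $a\in K$, the $s$-th coefficient of the $\phi$-expansion of $P_j-aQ$ is $P_{j,s}-aQ_s$. By (\ref{phiexp}),
$$v\left(P_j(t)-aQ(t)\right)\le v\left(P_{j,s}(t)-aQ_s(t)\right)+s\sigma.$$
Subtracting $v(Q(t))$, we get
$$v\left(\frac{P_j(t)}{Q(t)}-a\right)\le v\left(\frac{P_{j,s}(t)}{Q_s(t)}-a\right).$$
Taking $a=a_{\ga,j}$, we see that $P_{j,s}(t)/Q_s(t)$ is again a limit of $\mathcal B_j$. By (\ref{limitvector}), we may replace $P_j$, $Q$ with $P_{j,s}$, $Q_s$, and (\ref{small}) holds.

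Now consider the polynomial
$$G=N\left(Q\,\theta-\sum\nolimits_jP_ju_j\right)\in E[x].$$
By (\ref{small}), $\deg(G)<n\deg(\phi)$. Hence, (\ref{phiexp}) gives $v(G(t))\in i\sigma+\g_E$ for some $0\le i<n$. Since $G(t)=Q(t)^nN(\theta-w)$ and $v(Q(t))\in\g_E$, the case $i=0$ is excluded by (\ref{new}). Therefore,
\begin{equation}\label{fraction}
\nu(\theta-w)\in\frac in\,\sigma+\Q\g_E,\qquad 0<i<n.
\end{equation}

Take $K'=E(t)^h$, whose value group is $\g_E\oplus\Z\sigma$. By Lemmas \ref{tower} and \ref{persist}, the vectors $u_j$ are orthogonal over $K'$. Thus, all nonzero vectors of $W_{K'}$ have their value in $\Z\sigma+\Q\g_E$. Since $\sigma\notin\Q\g_E$, (\ref{fraction}) shows that $\nu(\theta-w)\notin\nu(W_{K'})$. By Lemma \ref{add}, the family $u_1,\dots,u_m,\theta-w$ is orthogonal over $K'$.
\end{proof}

\subsection{The defect of a single extension}

\begin{theorem}\label{finite}
Suppose that $k_K$ has characteristic $p>0$. Let $L/K$ be a field extension of degree $n$. There is a henselian tower $K'=K(t_1,\dots,t_s)^h$, with
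$$s\le\frac{n-e(L)f(L)}{p-1},$$
such that $L'=L\otimes_KK'$ is a field and
$$e(L')=e(L)\,d(L),\qquad f(L')=f(L),\qquad d(L')=1.$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{step} repeatedly, until the form $L$ becomes split. By Lemma \ref{samef}, $L$ remains a field and its residual degree does not change. By Lemma \ref{ef}, the successive defects satisfy $d(L)=d_0>d_1>\cdots>d_l=1$, and the step from $d_i$ to $d_{i+1}$ uses at most $n/d_i$ indeterminates. By Ostrowski's lemma, all $d_i$ are powers of $p$. Hence,
$$s\le\frac np+\frac n{p^2}+\cdots+\frac n{d(L)}=\frac{n-e(L)f(L)}{p-1}.$$
Finally, $e(L')=n/f(L')=e(L)d(L)$.
\end{proof}

\noindent{\bf Example. }Let $K$ be the perfect hull of $\F_p((z))$, with $v(z)=1$. Let $\theta$ be a root of $F=x^p-x-1/z$, Abhyankar's classical polynomial with defect $p$. The elements $a_i=\sum_{l=1}^iz^{-1/p^l}$ satisfy $F(a_i)=-z^{-1/p^i}$, while $v(F(b))<0$ for all $b\in K$.

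The nest $(a_i,-1/p^{i+1})_{i\ge1}$ has no limit in $K$. In the nest extension $K(t)$, the value $v(F(t))$ is negative and larger than all $-1/p^i$. The proof of Proposition \ref{step} applies with $m=1$, $u_1=1$ and $w=t$. Over $K(t)^h$, the extension is totally ramified, given by
$$(t-\theta)^p-(t-\theta)=F(t).$$

\subsection{The main theorem}

\begin{theorem}\label{main}
Every henselian valued field $K$ admits a henselian extension $K'$ with the following properties.
\begin{enumerate}
\item $K$ is existentially closed in $K'$.
\item $K'$ is defectless. More generally, every ultrametric form over $K'$ is split.
\item $K'$ is the henselization of a purely transcendental extension of $K$. It is countable if $K$ is countable.
\item $k_{K'}=k_K$, and $\g_{K'}/\g_K$ is a free abelian group.
\item For every finite field extension or finite-dimensional division algebra $D$ over $K$, the algebra $D'=D\otimes_KK'$ is a division algebra, and
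$$e(D')=e(D)\,d(D),\qquad f(D')=f(D),\qquad d(D')=1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{step}, any ultrametric form over a henselian field becomes split over a henselian tower of finite transcendence degree. By Lemmas \ref{tower} and \ref{persist}, it remains split over every further tower.

Well-order the set of all ultrametric forms over $K$, and split them one after another, taking unions at limit ordinals. A union of a chain of henselian fields is henselian. We obtain a henselian tower $K^{(1)}/K$ over which all ultrametric forms defined over $K$ are split. Iterating this construction, we get
$$K=K^{(0)}\subset K^{(1)}\subset K^{(2)}\subset\cdots,\qquad K'=\bigcup\nolimits_{i\ge0}K^{(i)}.$$
The extension $K'/K$ is a henselian tower. If $K$ is countable, there are countably many forms at each stage, so $K'$ is countable. Thus, (1), (3) and (4) follow from Lemma \ref{tower}.

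An ultrametric form over $K'$ has its coefficients in some $K^{(i)}$, and it restricts to an ultrametric form over $K^{(i)}$. This form is split over $K^{(i+1)}$, hence over $K'$. By Lemma \ref{ef}, all finite extensions and division algebras over $K'$ have trivial defect. This proves (2), and then (5) follows from Lemma \ref{samef}.
\end{proof}

\noindent{\bf Remarks. }(1) Only one form of strengthening of (1) is obviously excluded: $K'$ cannot be an elementary extension of $K$, unless $K$ is already defectless. Indeed, by Lemma \ref{ef}, the equality $d(L)=1$ is a first-order statement about the coefficients of the norm form of $L/K$.\medskip

(2) The rank must grow in general. In the example above, suppose that $K\ec E$, with $E$ henselian, and that $F$ is defectless over $E$. By Theorem \ref{MN} below, the set $\{v(F(b))\mid b\in E\}$ has a largest element. This element is negative, because $K\ec E$, and it is at least $-1/p^i$ for all $i$. Hence, $\g_E$ is not archimedean.

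\section{Prime polynomials and inductive valuations}\label{secML}

Fix $K'$ as in Theorem \ref{main}. In this section, we apply the theory of \cite{MN} over $K'$ to arbitrary prime polynomials over $K$.

\subsection{The defectless case}

For a henselian field $E$, let $\PP(E)$ be the set of monic irreducible polynomials in $E[x]$ of degree greater than one. Take $F\in\PP(E)$ of degree $n$, with a root $\theta$. We write $e(F)$, $f(F)$, $d(F)$ for the invariants of $E(\theta)/E$, and we put
$$v_F(g)=v(g(\theta))=v(\Res(F,g))/n,\qquad g\in E[x].$$
For $1<m\le n$, let
$$W_m(F,E)=\left\{v_F(g)/\deg(g)\mid g\in E[x]\mbox{ monic},\ 0<\deg(g)<m\right\}.$$

We say that $G\in\PP(E)$ is \emph{Okutsu equivalent} to $F$, and we write $F\approx_EG$, if $\deg(G)=n$ and $v_F(G)/n$ is larger than all elements of $W_n(F,E)$. For defectless polynomials, this is the relation of \cite{MN}. For the general case, compare \cite{AGNR}.

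An \emph{inductive} valuation on $E[x]$ is obtained from a depth-zero valuation by finitely many ordinary augmentations, with values in $\Q\g_E$. The \emph{MacLane space} $\M(E)$ consists of the pairs $(\mu,\mathcal L)$, where $\mu$ is inductive and $\mathcal L$ is a strong maximal ideal of the degree-zero part of the graded algebra of $\mu$. Such a pair determines a $\mu$-equivalence class of key polynomials for $\mu$, called its \emph{representatives}.

\begin{theorem}[{\cite[Thm. 5.7, Cor. 5.11, Thm. 5.14]{MN}}]\label{MN}
Let $E$ be henselian.
\begin{enumerate}
\item A polynomial $F\in\PP(E)$ is defectless if and only if it is a key polynomial for an inductive valuation, if and only if all sets $W_m(F,E)$ have a largest element.
\item In this case, every valuation $\mu$ on $E[x]$ extending $v$, with values in $\Q\g_E$ on nonzero polynomials and $\mu\le v_F$, is inductive.
\item Taking representatives is a bijection between $\M(E)$ and the set of Okutsu classes of defectless polynomials in $\PP(E)$.
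\end{enumerate}
\end{theorem}

\subsection{Arbitrary prime polynomials}

By Theorem \ref{main}, $\PP(K)\subset\PP(K')$, and all polynomials in $\PP(K')$ are defectless. The next lemma says that the best approximations over $K'$ record exactly how well $F$ can be approximated over $K$.

\begin{lemma}\label{cut}
Let $F\in\PP(K)$, $1<m\le\deg(F)$ and $\lambda\in\Q\g_K$. Then $\max W_m(F,K')\ge\lambda$ if and only if $W_m(F,K)$ contains an element $\ge\lambda$.
\end{lemma}

\begin{proof}
Clearly, $W_m(F,K)\subset W_m(F,K')$. On the other hand, for monic $g$ of a fixed degree $l$, the inequality
$$v(\Res(F,g))\ge l\deg(F)\,\lambda$$
is a valuation condition over $K$ on the coefficients of $g$, once the denominator of $\lambda$ is cleared. If it has a solution in $K'$, it has a solution in $K$.
\end{proof}

\begin{theorem}\label{MLspace}
Every $F\in\PP(K)$ is a key polynomial for an inductive valuation on $K'[x]$. Over $K'$, it has ramification index $e(F)d(F)$ and residual degree $f(F)$.

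Moreover, the inclusion $\PP(K)\subset\PP(K')$ induces an injective mapping
$$\PP(K)/\!\approx_K\ \longrightarrow\ \M(K'),$$
whose image is the set of pairs having a representative in $K[x]$.
\end{theorem}

\begin{proof}
The first two statements follow from Theorems \ref{main} and \ref{MN}.

Let $F\ne G$ in $\PP(K)$ have the same degree $n$. Lemma \ref{cut}, with $m=n$ and $\lambda=v_F(G)/n$, shows that $F\approx_KG$ if and only if $F\approx_{K'}G$. The rest follows from item (3) of Theorem \ref{MN}, applied to $K'$.
\end{proof}

\begin{corollary}\label{inductive}
Every residually transcendental valuation $\mu$ on $K[x]$ extending $v$ is the restriction of an inductive valuation on $K'[x]$.
\end{corollary}

\begin{proof}
By \cite{APZ}, there are $\theta\in\kb$ and $\delta\in\Q\g_K$ such that $\mu$ is the restriction of the valuation
$$\sum\nolimits_sc_s(x-\theta)^s\ \longmapsto\ \min\nolimits_s\{v(c_s)+s\delta\}$$
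on $\kb[x]$. Embed $\kb$ in $\overline{K'}$ over $K$; this preserves $v$, because $K$ is henselian. The same formula defines a valuation $\mu'$ on $K'[x]$ extending $\mu$. If $\theta\in K$, then $\mu'$ has depth zero. Otherwise, the minimal polynomial $F$ of $\theta$ over $K$ belongs to $\PP(K')$ and $\mu'\le v_F$. By Theorem \ref{MN}, $\mu'$ is inductive.
\end{proof}

\section{From defectless fields to henselian fields}\label{secTransfer}

\subsection{Model-theoretic consequences}

A \emph{universal-existential} sentence has the form $\forall X\,\exists Y\,\varphi(X,Y)$, where $X,Y$ are tuples of variables and $\varphi$ is a boolean combination of valuation conditions on polynomials in $X,Y$.

\begin{theorem}\label{AE}
Let $K$ be henselian. If a universal-existential sentence with parameters in $K$ holds in all henselian defectless extensions of $K$ with residue field $k_K$, then it holds in $K$.

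In particular, henselian fields and henselian defectless fields satisfy the same universal-existential sentences.
\end{theorem}

\begin{proof}
Take $K'$ as in Theorem \ref{main}. For any tuple $a$ in $K$, the formula $\varphi(a,Y)$ has a solution in $K'$, hence in $K$.
\end{proof}

\begin{theorem}\label{union}
Every $\aleph_1$-saturated henselian field $K$ is the directed union of its countable henselian defectless subfields.
\end{theorem}

\begin{proof}
It suffices to show that every countable subset of $K$ lies in such a subfield. The subset is contained in a countable elementary subfield $K_0$, which is henselian. Let $K_0'$ be the countable field attached to $K_0$ by Theorem \ref{main}. Since $K_0\ec K_0'$, the field $K_0'$ embeds in $K$ over $K_0$.
\end{proof}

This applies, for instance, to every ultraproduct of henselian fields along a non-principal ultrafilter on $\mathbb N$.

\subsection{Functors on valuation rings}

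Let $K$ be henselian, take $K'$ as in Theorem \ref{main}, and denote $\oo=\oo_K$, $\oo'=\oo_{K'}$. Suppose that $\oo$ is an algebra over a commutative ring $R$.

\begin{theorem}\label{functors}
Let $\eta\colon\Phi\to\Psi$ be a natural transformation between functors from commutative $R$-algebras to sets which commute with filtered colimits. If $\eta_{\oo'}$ is injective, or surjective, then so is $\eta_\oo$.

Also, if $\oo'$ is a filtered colimit of smooth $R$-algebras, then so is $\oo$.
\end{theorem}

\begin{proof}
Write $\oo'$ as a filtered colimit of finitely presented $\oo$-algebras $A_i$. The equations defining $A_i$ have a solution in $\oo'$. Since $K\ec K'$, they have a solution in $\oo$, so there is an $\oo$-algebra homomorphism $r_i\colon A_i\to\oo$.

Suppose that $\eta_{\oo'}$ is injective, and that $a,b\in\Phi(\oo)$ have the same image in $\Psi(\oo)$. Then $a$ and $b$ become equal in $\Phi(\oo')$, hence in some $\Phi(A_i)$. Applying $r_i$, we get $a=b$.

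Suppose that $\eta_{\oo'}$ is surjective, and take $c\in\Psi(\oo)$. For some $i$, the image of $c$ in $\Psi(A_i)$ has a preimage in $\Phi(A_i)$. Applying $r_i$, we get a preimage of $c$ in $\Phi(\oo)$.

Finally, an $R$-algebra is a filtered colimit of smooth algebras if and only if every homomorphism to it from a finitely presented $R$-algebra $B$ factors through a smooth one. Given $B\to\oo$, factor $B\to\oo'$ as $B\to S\to\oo'$, with $S$ smooth. Since $B$ and $S$ are finitely presented, there are an index $i$ and a homomorphism $S\to A_i$ such that the two resulting maps $B\to A_i$ coincide. Composing with $r_i$, we obtain a factorization $B\to S\to\oo$.
\end{proof}

For a noetherian ring $R$, the henselian valuation rings over $R$ form a conservative family of points for the cdh topology on separated $R$-schemes of finite type \cite{GK}. The stalk of a sheaf, regarded as a functor of the ring, commutes with filtered colimits. Hence, Theorem \ref{functors} has the following consequence.

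\begin{corollary}
A morphism of cdh sheaves is an isomorphism if it is bijective on the stalks at the valuation rings of all henselian defectless fields.
\end{corollary}

\end{document}
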